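# Words with two orders: a short proof of the Hivert–Novelli–Thibon theorem on 0-Ariki–Koike–Shoji algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hivert, Novelli and Thibon classified the simple modules of the 0-Ariki–Koike–Shoji algebras. They identified the two Grothendieck rings of this tower with the Mantaci–Reutenauer Hopf algebra and its dual. We prove all of this directly from the defining relations. We let the algebra act on words in an alphabet with two total orders, and show that the rearrangements of any word span a projective module. The Hopf structures then come from cutting words in two.

## 1. Introduction

### Previous proofs

The theorem was announced, with sketches, in [HNT1]. The full proof in [HNT2] has the following ingredients.

1. Norton's representation theory of the 0-Hecke algebra $H_n(0)$ [N], and a $q=0$ version of Shoji's basis theorem [Sh].
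2. An analysis of the modules induced from simple $H_n(0)$-modules, which gives the classification.
3. Yang–Baxter bases and graphs, which give the composition factors of induction products.
4. The Hopf algebra of coloured permutations and its map onto coloured quasi-symmetric functions, which identify the first Grothendieck ring.
5. Self-injectivity and the known duality with the Mantaci–Reutenauer algebra, which identify the second.

Cui [C] later gave two short proofs of the classification, through an isomorphism with the 0-Yokonuma–Hecke algebra. One uses nilpotence of commutators and the other uses the theory of standardly based algebras. He does not treat the Grothendieck rings. I know of no proof of the whole theorem other than [HNT2].

### What is new

The theorem is theirs, and only the proof is new. It rests on one statement, Proposition 3: the weight spaces of a certain module of words are projective. This takes one computation with three letters and one dimension count. The basis theorem, the classification and both Hopf isomorphisms follow from it.

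None of items 1–5 is assumed. We never decompose an induced simple module, and we use no shuffle rule, $P$-partitions or Mackey formula. The case of one colour is not assumed either.

The new ingredient is the use of **two different orders** on the alphabet in formula (5). One is dictated by the defining relations, and the other by the definition of coloured quasi-symmetric functions. With the first order alone, Proposition 3 would reach only weakly increasing colour words, which is not enough.

### Credit for the ingredients

Formula (5) is a $q=0$ limit of Jimbo's $R$-matrix [J] with a multiparameter twist of the kind studied by Reshetikhin [R]. Sakamoto and Shoji [SS] use tensor space with one order for generic Ariki–Koike algebras. For one colour, tensor space at $q=0$ was related to quasi-symmetric functions by Krob and Thibon [KT], and related modules appear in [B+, H]. Reading a character from weight spaces is the classical Schur functor idea. The intertwiners in (1) are known [Sh, KK], and (1) is equivalent to the commutation rule in [HNT1].

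### Background used

We use the following textbook facts.

- Elements $T_i$ satisfying the braid relations define elements $T_\sigma$ for $\sigma\in\mathfrak S_n$. If also $T_i^2=-T_i$, these span the algebra that the $T_i$ generate.
- Over a finite-dimensional complex algebra, a projective module $Q$ is a direct sum of projective covers of simple modules. The cover of $S$ occurs $\dim\operatorname{Hom}(Q,S)$ times.
- For such algebras, $G_0(A\otimes B)=G_0(A)\otimes G_0(B)$, and likewise for $K_0$.

All modules are finite-dimensional. For a statement $E$, we write $[E]$ for $1$ if $E$ holds and $0$ otherwise.

## 2. The theorem

### The algebras

Fix a set of colours $C=\{1,\dots,r\}$ and distinct complex numbers $u_1,\dots,u_r$. Let
$$\ell_a(t)=\prod_{a'\ne a}\frac{t-u_{a'}}{u_a-u_{a'}}.$$
The algebra $A_n=\mathcal H_{n,r}(0)$ has generators $T_1,\dots,T_{n-1},\xi_1,\dots,\xi_n$ and the following relations.

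- **(R1)** $T_i^2=-T_i$, $\;T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$, and $T_iT_j=T_jT_i$ for $|i-j|\ge2$.
- **(R2)** The $\xi_j$ commute, and $\prod_a(\xi_j-u_a)=0$.
- **(R3)** $T_i$ commutes with $\xi_i+\xi_{i+1}$ and with $\xi_j$ for $j\ne i,i+1$, and
$$T_i\xi_i=\xi_{i+1}T_i+\sum_{a<a'}(u_{a'}-u_a)\,\ell_a(\xi_i)\,\ell_{a'}(\xi_{i+1}).$$

(The condition $j\neq i,i+1$ is misprinted in [HNT1].) We put $A_0=\mathbb C$. For $r=1$ we obtain $H_n=H_n(0)$.

Shifting indices gives homomorphisms $A_m\otimes A_n\to A_{m+n}$. Let
$$\mathcal G=\bigoplus_n G_0(A_n),\qquad \mathcal K=\bigoplus_nK_0(A_n)$$
be the complexified Grothendieck groups of all modules and of projective modules. The product is induction along these homomorphisms. The coproduct is the sum of the restrictions along them. Corollary 4 shows that both are well defined.

For $c\in C^n$ put $L_c=\ell_{c_1}(\xi_1)\cdots\ell_{c_n}(\xi_n)$. By (R2), these are orthogonal idempotents with sum $1$, and $\xi_jL_c=u_{c_j}L_c$.

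### Labels

A *coloured composition* of $n$ is a composition of $n$ with a colour attached to each part. Concatenation is written $\alpha\beta$.

The parts cut $1,\dots,n$ into intervals, so we may encode a coloured composition as a pair
$$\alpha=(c,J),\qquad c\in C^n,\quad J\subseteq\{i:c_i=c_{i+1}\}.$$
Here $c_i$ is the colour of position $i$, and $i\in J$ means that $i$ and $i+1$ lie in the same part. For $n\geq1$ there are $r(r+1)^{n-1}$ such pairs. Write $(c,K)\le(c,J)$ if $K\supseteq J$. Thus $\beta\le\alpha$ means that $\beta$ arises from $\alpha$ by merging adjacent parts of equal colour. Put
$$D(\alpha)=\{i\notin J:c_i\ge c_{i+1}\},\qquad D'(\alpha)=\{i\notin J:c_i\le c_{i+1}\}.$$
In the language of [HNT1], the ribbon with descent set $D(\alpha)$ filled with $c$ is the *cycloribbon* of $\alpha$. The one with descent set $D'(\alpha)$ is the corresponding *anticycloribbon*.

### The two Hopf algebras

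The Mantaci–Reutenauer algebra $\mathbf{MR}$ [MR] is the free associative algebra on symbols $S_k^{(a)}$, for $k\ge1$ and $a\in C$. Its coproduct is
$$\Delta S_k^{(a)}=\sum_{i+j=k}S_i^{(a)}\otimes S_j^{(a)},\qquad S_0^{(a)}=1.$$
Let $S^\alpha$ be the product of the generators given by the parts of $\alpha$. The ribbon basis is defined by $S^\alpha=\sum_{\beta\le\alpha}R_\beta$.

Let $X=\{x_{k,a}:k\ge1,\ a\in C\}$, where $x_{k,a}$ has colour $a$. We give $X$ its two lexicographic orders:

- $<$ compares the index $k$ first, and then the colour;
- $\prec$ compares the colour first, and then the index.

For a commutative monomial $\mu$ in $X$, let $w_\mu$ be the word listing its letters in weakly increasing order for $<$. The *type* of $\mu$ is the coloured composition formed by the lengths and colours of the runs of equal letters in $w_\mu$. Every coloured composition is a type: use a letter of index $k$ for its $k$-th part.

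Let $M_\alpha$ be the sum of all monomials of type $\alpha$. The $M_\alpha$ form a basis of the space $\mathit{QMR}$ of coloured quasi-symmetric functions [P, BH]. Its product is that of power series, and its coproduct is $\Delta M_\gamma=\sum_{\alpha\beta=\gamma}M_\alpha\otimes M_\beta$. Poirier's fundamental function for $\beta=(c,K)$ is
$$F_\beta=\sum_{\substack{k_1\le\dots\le k_n\\ k_i<k_{i+1}\text{ for }i\in D(\beta)}}x_{k_1,c_1}\cdots x_{k_n,c_n}=\sum_{\alpha\ge\beta}M_\alpha .$$
Both sums run over the weakly increasing words of colour $c$ in which letters $i$ and $i+1$ are equal only if $i\in K$. By unitriangularity, the $F_\beta$ form a basis.

**Theorem 1** (Hivert–Novelli–Thibon).

**(a)** *The simple $A_n$-modules are one-dimensional. They are the pairwise non-isomorphic modules $\mathbb C_\alpha$, for $\alpha=(c,J)$ a coloured composition of $n$, on which $\xi_j$ acts by $u_{c_j}$ and $T_i$ acts by $-[i\in D'(\alpha)]$.*

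**(b)** *There is a nonzero $\eta\in H_n$ with $T_i\eta=-[i\in D(\alpha)]\,\eta$ for all $i$. For any such $\eta$, the left ideal $A_nL_c\eta$ is isomorphic to $\mathbb C_\alpha$.*

**(c)** *Let $P_\alpha$ be the projective cover of $\mathbb C_\alpha$. Then $[P_\alpha]\mapsto R_\alpha$ is an isomorphism of Hopf algebras $\mathcal K\to\mathbf{MR}$.*

**(d)** *The map $[\mathbb C_\alpha]\mapsto F_\alpha$ is an isomorphism of Hopf algebras $\mathcal G\to\mathit{QMR}$. The pairing $\dim\operatorname{Hom}$ makes $\mathcal K$ and $\mathcal G$ dual Hopf algebras.*

## 3. The modules of words

Let $s_i=(i,i+1)$ and $B_i=\sum_{c:\,c_i<c_{i+1}}L_c$. The sum in (R3) equals $(\xi_{i+1}-\xi_i)B_i$. Given (R2), the relations (R3) therefore say exactly that $(T_i+B_i)\xi_j=\xi_{s_i(j)}(T_i+B_i)$ for all $j$. Equivalently,
$$(T_i+B_i)L_c=L_{s_ic}(T_i+B_i)\qquad\text{for all }c\in C^n. \tag{1}$$
This has three immediate consequences.

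- The elements $T_\sigma L_c$ span $A_n$, since (1) moves the idempotents to the right.
- $T_i$ commutes with $L_c$ when $c_i=c_{i+1}$.
- The relations are invariant under reversing products. So $A_n$ has an anti-involution $*$ fixing the generators.

For $\alpha=(c,J)$, let $\mathfrak S_J=\langle s_i:i\in J\rangle$, and put
$$\pi_J=\sum_{\sigma\in\mathfrak S_J}T_\sigma,\qquad e_\alpha=\pi_JL_c=L_c\pi_J. \tag{2}$$
For $i\in J$, pairing $\sigma$ with $s_i\sigma$ shows that $\pi_J\in(1+T_i)A_n$. Hence $T_i\pi_J=0$ for $i\in J$, and so $\pi_J^2=\pi_J$. Also $T_\sigma^*=T_{\sigma^{-1}}$. Thus
$$e_\alpha^2=e_\alpha=e_\alpha^*,\qquad T_ie_\alpha=0\quad(i\in J). \tag{3}$$
By definition, the homomorphism $A_m\otimes A_n\to A_{m+n}$ sends
$$e_\alpha\otimes e_\beta\longmapsto e_{\alpha\beta}. \tag{4}$$

For a monomial $\mu$ of degree $n$, let $W_\mu$ be the vector space whose basis is the set of rearrangements of $w_\mu$. Let $\xi_j$ multiply a word by $u_a$, where $a$ is the colour of its $j$-th letter. Let $T_i$ act on the letters in positions $i,i+1$ by
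$$\boxed{\;xy\ \longmapsto\ [x<y]\;yx\;-\;[x\prec y]\;xy.\;} \tag{5}$$

**Lemma 2.** *These operators make $W_\mu$ an $A_n$-module.*

*Proof.* Relation (R2) is clear, and $L_c$ is the projection onto the words of colour $c$. Write $p_{xy}=[x<y]$ and $b_{xy}=[x\prec y]$.

Take a word of colour $c$ with letters $x,y$ in positions $i,i+1$. If their colours differ, then $B_i$ acts by $b_{xy}$, so $T_i+B_i$ sends $xy$ to $p_{xy}\,yx$. If their colours agree, both words in (5) have colour $c=s_ic$. In either case $T_i+B_i$ maps colour $c$ to colour $s_ic$. This is (1).

Distant $T_i$ clearly commute. We always have $p_{xy}p_{yx}=0$, and $b_{xy}+b_{yx}=1$ whenever $p_{xy}\neq0$. So
$$T_1^2(xy)=-p_{xy}(b_{xy}+b_{yx})\,yx+b_{xy}\,xy=-T_1(xy).$$

For the braid relation, take any letters $x,y,z$, not necessarily distinct. Expanding gives
$$
\begin{aligned}
T_1T_2T_1(xyz)&=Z+p_{xy}(b_{yx}b_{xz}+b_{xy}b_{yz})\,yxz+p_{yz}\,b_{xy}b_{xz}\,xzy,\\
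T_2T_1T_2(xyz)&=Z+p_{xy}\,b_{xz}b_{yz}\,yxz+p_{yz}(b_{xz}b_{zy}+b_{xy}b_{yz})\,xzy,
\end{aligned}
$$
with the common part
$$Z=p_{xy}p_{xz}p_{yz}\,zyx-p_{xy}p_{xz}b_{yz}\,yzx-b_{xy}p_{xz}p_{yz}\,zxy-b_{xy}b_{yz}\,xyz.$$
If $p_{xy}\ne0$, then $x\ne y$, and both coefficients of $yxz$ equal $[x\prec z\text{ and }y\prec z]$. If $p_{yz}\ne0$, then $y\ne z$, and both coefficients of $xzy$ equal $[x\prec y\text{ and }x\prec z]$. ∎

**Proposition 3.** *If $\mu$ has type $\alpha$, then $W_\mu\cong A_ne_\alpha$. In particular, $W_\mu$ is projective.*

*Proof.* Let $\alpha=(c,J)$. The word $w_\mu$ has colour $c$. By (5), it is killed by $T_i$ for $i\in J$. Hence $e_\alpha w_\mu=w_\mu$.

By (5), a submodule containing a word $\cdots xy\cdots$ with $x<y$ also contains $\cdots yx\cdots$. Every rearrangement of $w_\mu$ is reached from $w_\mu$ by such swaps. So $h\mapsto hw_\mu$ maps $A_ne_\alpha$ onto $W_\mu$.

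The elements $T_\sigma e_\alpha$ span $A_ne_\alpha$. If $\sigma(i)>\sigma(i+1)$ for some $i\in J$, then $T_\sigma e_\alpha=T_{\sigma s_i}T_ie_\alpha=0$. The number of remaining $\sigma$ is $n!/|\mathfrak S_J|=\dim W_\mu$. The surjection is therefore an isomorphism. ∎

**Corollary 4.** *The elements $T_\sigma L_c$ form a basis of $A_n$, and so do the elements $L_cT_\sigma$.*

*Proof.* We have $A_n=\bigoplus_cA_nL_c$. Proposition 3 with $J=\varnothing$ gives $\dim A_nL_c=n!$, so the spanning set $\{T_\sigma L_c\}$ is a basis. For the second basis, apply $*$. ∎

In particular $H_n\subseteq A_n$ and $A_m\otimes A_n\subseteq A_{m+n}$. Moreover, $A_{m+n}$ is a free right $A_m\otimes A_n$-module. A basis is given by the $T_\sigma$ with $\sigma$ shortest in its coset $\sigma(\mathfrak S_m\times\mathfrak S_n)$. By $*$, it is also a free left module. So induction and restriction are exact and preserve projectives.

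Finally, let $\deg\mu=m+n$, and cut each word after its $m$-th letter. The generators of $A_m\otimes A_n$ act on the two pieces separately, so
$$\operatorname{Res}_{A_m\otimes A_n}W_\mu=\bigoplus_{\nu\rho=\mu,\ \deg\nu=m}W_\nu\otimes W_\rho. \tag{6}$$
The sum is over factorizations of the commutative monomial $\mu$. This identity will give both the coproduct of $\mathcal K$ and the product of $\mathcal G$.

## 4. Proof of Theorem 1

When $\mu$ has type $\alpha$, we write $e_\mu=e_\alpha$ and $S^\mu=S^\alpha$.

### (a) Simple modules

Order the basis of $W_\mu$ by the number of inversions for $<$, breaking ties arbitrarily. By (5), all generators act by triangular matrices. The regular module $\bigoplus_cA_nL_c$ is a direct sum of modules $W_\mu$. So all its composition factors, and hence all simple modules, are one-dimensional.

In dimension one, (R2) amounts to choosing a colour word $c$. Relation (R1) says only that each $T_i$ is $0$ or $-1$. Relation (1) says only that $T_i=-[c_i<c_{i+1}]$ whenever $c_i\ne c_{i+1}$. The remaining free choice is the set $J=\{i:c_i=c_{i+1},\ T_i=0\}$, and it gives the module $\mathbb C_{(c,J)}$. ∎

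### (b) Minimal left ideals

We first find $\eta$, for an arbitrary subset $D$ of $\{1,\dots,n-1\}$. Since $H_n$ does not depend on $r$, we may use $n$ colours for this purpose. Choose a $<$-decreasing word with $n$ distinct colours whose colour ascents are exactly at $D$. By (5), $T_i$ acts on it by $-[i\in D]$. The module $W_\mu$ containing it is isomorphic to $H_n$ as an $H_n$-module, by Proposition 3 and Corollary 4. This gives $\eta$.

Now let $\alpha=(c,J)$ and $\eta$ be as in (b). By Corollary 4, $L_c\eta\ne0$. If $c_i=c_{i+1}$, then
$$T_iL_c\eta=L_cT_i\eta=-[i\notin J]\,L_c\eta.$$
If $c_i\ne c_{i+1}$, then $T_i\eta=-[c_i>c_{i+1}]\,\eta$ and $L_{s_ic}B_i=[c_i>c_{i+1}]\,L_{s_ic}$. So (1) gives $(T_i+B_i)L_c\eta=0$, that is,
$$T_iL_c\eta=-[c_i<c_{i+1}]\,L_c\eta.$$
Thus $L_c\eta$ spans a copy of $\mathbb C_\alpha$. ∎

### (c) Projective modules

By (2) and (3), $e_{(c,J)}$ acts by $1$ on a one-dimensional module if that module has colour $c$ and is killed by all $T_i$ with $i\in J$. Otherwise it acts by $0$. Hence
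$$\dim\operatorname{Hom}(A_ne_\alpha,\mathbb C_\beta)=\dim e_\alpha\mathbb C_\beta=[\beta\le\alpha]. \tag{7}$$
It follows that $A_ne_\alpha\cong\bigoplus_{\beta\le\alpha}P_\beta$. So the linear isomorphism $[P_\beta]\mapsto R_\beta$ sends $[A_ne_\alpha]$ to $S^\alpha$. In particular, the classes $[A_ne_\alpha]$ form a basis of $\mathcal K$, and it suffices to check products and coproducts on them.

By (4), inducing $A_me_\alpha\otimes A_ne_\beta$ gives $A_{m+n}e_{\alpha\beta}$. This matches $S^\alpha S^\beta=S^{\alpha\beta}$.

In $\mathbf{MR}$, the coproduct of $S^\mu$ is obtained by splitting each exponent of $\mu$ into two summands in all possible ways. That is,
$$\Delta S^\mu=\sum_{\nu\rho=\mu}S^\nu\otimes S^\rho. \tag{8}$$
By Proposition 3, this matches (6). Units and counits are given by degree $0$, so the map is an isomorphism of bialgebras, and hence of Hopf algebras. ∎

### (d) The characteristic map

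For an $A_n$-module $U$, define
$$\operatorname{ch}U=\sum_{\deg\mu=n}\dim(e_\mu U)\,\mu=\sum_\alpha\dim(e_\alpha U)\,M_\alpha .$$
This is additive on exact sequences, and (7) gives $\operatorname{ch}\mathbb C_\beta=F_\beta$. So $\operatorname{ch}$ is the linear isomorphism in (d).

*Product.* Let $W_\mu^\circ$ be $W_\mu$, regarded as a right module through $*$. Since $e_\mu^*=e_\mu$, Proposition 3 gives $W_\mu^\circ\cong e_\mu A_n$. Therefore $e_\mu U\cong W_\mu^\circ\otimes_{A_n}U$.

Now let $U$ be an $A_m$-module, let $V$ be an $A_n$-module, and let $\deg\mu=m+n$. The anti-involutions are compatible with $A_m\otimes A_n\subseteq A_{m+n}$, so (6) gives
$$e_\mu\operatorname{Ind}(U\otimes V)\;\cong\;W_\mu^\circ\otimes_{A_m\otimes A_n}(U\otimes V)\;\cong\bigoplus_{\nu\rho=\mu,\ \deg\nu=m}e_\nu U\otimes e_\rho V.$$
Taking dimensions yields $\operatorname{ch}\operatorname{Ind}(U\otimes V)=\operatorname{ch}U\cdot\operatorname{ch}V$.

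*Coproduct.* For an $A_m\otimes A_n$-module $N$, the coefficient of $M_\alpha\otimes M_\beta$ in $(\operatorname{ch}\otimes\operatorname{ch})[N]$ is $\dim(e_\alpha\otimes e_\beta)N$. Indeed, both quantities are additive, and they agree on tensor products of modules. If $N$ is the restriction of an $A_{m+n}$-module $U$, this number is $\dim e_{\alpha\beta}U$ by (4). That is the coefficient of $M_\alpha\otimes M_\beta$ in $\Delta\operatorname{ch}U$.

*Duality.* Our two isomorphisms turn $\dim\operatorname{Hom}$ into the pairing for which $\langle S^\mu,f\rangle$ is the coefficient of $\mu$ in $f$. By (8), $\langle\Delta S^\mu,f\otimes g\rangle=\langle S^\mu,fg\rangle$. By the definition of $\Delta M_\gamma$, we have $\langle S^\alpha S^\beta,f\rangle=\langle S^\alpha\otimes S^\beta,\Delta f\rangle$. So $\mathit{QMR}$ is the graded dual Hopf algebra of $\mathbf{MR}$, and (d) follows. ∎

## 5. Restriction, induction and Cartan invariants

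The two remaining theorems of [HNT1] and its formula for the Cartan invariants now follow at once. For $r=1$, $\mathbf{MR}$ is the algebra $\mathbf{Sym}$ of noncommutative symmetric functions, with generators $S_k$.

**Corollary 5.**

1. *Restriction of projective modules from $A_n$ to $H_n$ is given by the Hopf map $\mathbf{MR}\to\mathbf{Sym}$, $S_k^{(a)}\mapsto S_k$.*
2. *Let $Q_D$ be the projective cover of the simple $H_n$-module on which $T_i$ acts by $-[i\in D]$. Then $A_n\otimes_{H_n}Q_D\cong\bigoplus_{D'(\alpha)=D}P_\alpha$.*
3. *The Cartan map $\mathcal K\to\mathcal G$ is the algebra map sending $S_k^{(a)}$ to the complete symmetric function $h_k(x_{1,a},x_{2,a},\dots)$. So the multiplicity of $\mathbb C_\beta$ in $P_\alpha$ is the coefficient of $F_\beta$ in the image of $R_\alpha$.*

*Proof.* (1) By Corollary 4, $A_ne_{(c,J)}=H_n\pi_JL_c\cong H_n\pi_J$ as $H_n$-modules. So restriction erases the colours of $S^\alpha$.

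(2) The induced module is projective, and by Theorem 1(a),
$$\dim\operatorname{Hom}_{A_n}(A_n\otimes_{H_n}Q_D,\mathbb C_\alpha)=\dim\operatorname{Hom}_{H_n}(Q_D,\mathbb C_\alpha)=[D'(\alpha)=D].$$

(3) The Cartan map is multiplicative, because both products are induction. The generator $S_k^{(a)}$ is the class of $W_\mu$ for $\mu=x_{1,a}^k$. This module is $\mathbb C_\alpha$, where $\alpha$ has a single part, of size $k$ and colour $a$. Its characteristic is $F_\alpha=h_k(x_{1,a},x_{2,a},\dots)$. ∎

The closing remark of [HNT1] on decomposition matrices concerns the algebra at generic $q$. It is not part of Theorem 1, and we do not treat it here.

## References

[BH] P. Baumann, C. Hohlweg, *A Solomon descent theory for the wreath products $G\wr\mathfrak S_n$*, Trans. Amer. Math. Soc. 360 (2008), 1475–1538.

[B+] C. Berg, N. Bergeron, F. Saliola, L. Serrano, M. Zabrocki, *Indecomposable modules for the dual immaculate basis of quasi-symmetric functions*, arXiv:1304.1224.

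[C] W. Cui, *Representations of 0-Yokonuma–Hecke algebras*, arXiv:1611.03265.

[HNT1] F. Hivert, J.-C. Novelli, J.-Y. Thibon, *Representation theory of the 0-Ariki–Koike–Shoji algebras*, arXiv:math/0407218.

[HNT2] F. Hivert, J.-C. Novelli, J.-Y. Thibon, *Yang–Baxter bases of 0-Hecke algebras and representation theory of 0-Ariki–Koike–Shoji algebras*, Adv. Math. 205 (2006), 504–548.

[H] J. Huang, *0-Hecke algebra action on the Stanley–Reisner ring of the Boolean algebra*, arXiv:1306.1931.

[J] M. Jimbo, *A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang–Baxter equation*, Lett. Math. Phys. 11 (1986), 247–252.

[KK] M. Kim, S. Kim, *Modified Ariki–Koike algebra and Yokonuma–Hecke like relations*, arXiv:2308.10387.

[KT] D. Krob, J.-Y. Thibon, *Noncommutative symmetric functions IV: Quantum linear groups and Hecke algebras at $q=0$*, J. Algebraic Combin. 6 (1997), 339–376.

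[MR] R. Mantaci, C. Reutenauer, *A generalization of Solomon's algebra for hyperoctahedral groups and other wreath products*, Comm. Algebra 23 (1995), 27–56.

[N] P. N. Norton, *0-Hecke algebras*, J. Austral. Math. Soc. Ser. A 27 (1979), 337–357.

[P] S. Poirier, *Cycle type and descent set in wreath products*, Discrete Math. 180 (1998), 315–343.

[R] N. Reshetikhin, *Multiparameter quantum groups and twisted quasitriangular Hopf algebras*, Lett. Math. Phys. 20 (1990), 331–335.

[SS] M. Sakamoto, T. Shoji, *Schur–Weyl reciprocity for Ariki–Koike algebras*, J. Algebra 221 (1999), 293–314.

[Sh] T. Shoji, *A Frobenius formula for the characters of Ariki–Koike algebras*, J. Algebra 226 (2000), 818–856.
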